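\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\fc}{\mathfrak c}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\rF}{{\rm F}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\oo}{o}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Long Random Matrices, One Column at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

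\begin{abstract}
In this paper, we give a short proof of the phase transition, due to Ben Arous, Huang and Huang, for the top singular value and singular vectors of a rank one perturbation of a long random matrix. The original proof rests on eigenvalue rigidity and the isotropic local Marchenko--Pastur law. We use neither. We add the columns one at a time and follow the resolvent on the real axis, using the Sherman--Morrison formula and standard moment inequalities. The proof covers all polynomial aspect ratios, all deterministic signals and all signal-to-noise ratios, including the critical window. One error term in the original statement is too small to be true; we prove it in corrected form and show that the corrected rate is optimal. The threshold for tensor unfolding follows.
\end{abstract}

\section{Introduction}

The \emph{spiked tensor model} of Richard and Montanari \cite{RM} asks for the recovery of unit vectors $v_1,\dots,v_k\in\bR^n$ from the observation
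\begin{align}\label{e:tensor}
\mathbf X=\beta\, v_1\otimes\cdots\otimes v_k+\mathbf W,
\end{align}
where $\mathbf W$ is noise. Their unfolding algorithm rearranges $\mathbf X$ into a matrix and computes its top singular vector. That matrix has the form
\begin{align}\label{e:model}
X=\beta vu^\top+Z\in\bR^{n\times m},
\end{align}
and it is typically \emph{long}: one dimension is a power of the other.

Spiked matrices undergo a phase transition as $\beta$ grows, first found by Baik, Ben Arous and P\'ech\'e \cite{BBP}. For $m/n$ converging to a constant, the model \eqref{e:model} was analyzed in \cite{BGN} by Benaych-Georges and Nadakuditi. Long matrices were treated in \cite{Fel} by Feldman, for random signals or Gaussian noise, and in \cite{BHH} by Ben Arous, Huang and Huang, for deterministic signals and general noise. The latter work locates the transition at $\beta=(m/n)^{1/4}$ and gives error bounds down to the critical window, of relative width $n^{-1/3}$.

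The proof in \cite{BHH} inserts two deep estimates into the master equation of \cite{BGN}: eigenvalue rigidity and the isotropic local law. Both come from \cite{BEKYY} by Bloemendal, Erd\H os, Knowles, Yau and Yin, where the isotropic law is derived from an entrywise law by a graphical expansion of high moments. Recent work keeps this division of labor. For comparable dimensions, Shmalo \cite{Shm} deduces results on spikes of growing rank from a local law, and Ma and Misiakiewicz \cite{MM} reprove the anisotropic local law by alternating a stochastic flow with a comparison argument.

In this paper, we prove the main theorems of \cite{BHH} directly, with no local law and no prior bound on $\|Z\|$. The argument has three steps.
\begin{enumerate}
\item As columns are added, we follow the real point at which the trace of the resolvent takes a prescribed value. Its increments are a constant plus a martingale difference, up to a small error. This bounds the top of the spectrum at the scale $n^{-2/3}$.
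\item Along the same trajectories, a one-line identity shows that the quadratic forms we need are also martingales, up to an explicit drift and a small error.
\item One scalar function of a real variable then gives the singular value and both singular vectors, on both sides of the transition.
\end{enumerate}
The only random matrix estimates we quote are the moment bound for a quadratic form in independent variables and the matrix Chernoff bound. Together with Burkholder's inequality, they are stated in Section \ref{s:long}.

The point followed in the first step is the barrier of Batson, Spielman and Srivastava \cite{BSS}. It was applied to random matrices, under the name soft spectral edge, in \cite{SV} by Srivastava and Vershynin. Chafa\"i and Tikhomirov \cite{CT} used it to obtain the Bai--Yin limit, and asked whether it can reach the Tracy--Widom scale. Adding one sample at a time while shifting the spectral parameter, so as to produce a martingale, is the method of Cheng and Montanari \cite{CM} for ridge regression. Our trajectories are discrete versions of the characteristics that go back to Pastur \cite{Pas}. These were used for local laws by von Soosten and Warzel \cite{vSW}, and for edge rigidity by Adhikari and Huang \cite{AH}. What appears to be new here is the way the estimate closes at the scale $n^{-2/3}$: each barrier is kept away from the spectrum by comparison with two others, one on each side of it.

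The paper is organized as follows. Section \ref{s:main} states the results and compares them with \cite{BHH}. Section \ref{s:TPCA} gives the application to tensors. Section \ref{s:proofs} contains the proofs.

\medskip
\noindent\textbf{Notations }
We write $X\lesssim Y$ or $X=\OO(Y)$ if $|X|\le CY$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. Constants may depend on the fixed exponents and moment bounds, but not on $n,m,\beta,u,v$. Throughout, $n$ is large. An event holds with high probability if its complement has probability at most $n^{-L}$, for every fixed $L$ and large $n$. We write $X\prec Y$ or $X=\OO_\prec(Y)$ if $|X|\le n^cY$ with high probability for every fixed $c>0$, uniformly in all parameters. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_\rF$, and $\preceq$ is the positive semidefinite order.

\section{Main Results}\label{s:main}

\begin{assumption}\label{a:Z}
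The entries of $Z\in\bR^{n\times m}$ are independent, with $\bE Z_{ij}=0$, $\bE Z_{ij}^2=1/n$ and $\bE Z_{ij}^{2p}\le C_pn^{-p}$ for every integer $p\geq1$. The ratio $\phi=\sqrt{m/n}$ satisfies $1\le\phi\le n^C$.
\end{assumption}

Let $v\in\bR^n$ and $u\in\bR^m$ be deterministic unit vectors. Let $\beta=\la\sqrt\phi$, where $\la\ge0$ may depend on $n$ in any way. Denote the singular values of \eqref{e:model} by $\hat s_1\ge\dots\ge\hat s_n$, and the left and right singular vectors by $\hat v_i$ and $\hat u_i$. Fix $0<\fc<1/3$ and $\delta>0$, and put
\[
\nu=n^{-1/3+\fc}.
\]
The first theorem describes the largest singular value.

\begin{theorem}\label{t:eig}
Under Assumption \ref{a:Z}, the following hold with high probability. If $\la\ge1+\nu$, then
\begin{align}\label{e:strong}
\hat s_1=\sqrt{\phi^2+(\la^2+\la^{-2})\phi+1}+\OO\left(\frac{n^\delta\min\{1,\la-1\}^{1/2}}{n^{1/2}}\right).
\end{align}
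If $\la\le1+\nu$, then
\begin{align}\label{e:weak}
|\hat s_1-(\phi+1)|\le n^{-2/3+3\fc}.
\end{align}
\end{theorem}

The second theorem describes the corresponding singular vectors.

\begin{theorem}\label{t:ev}
Under Assumption \ref{a:Z}, the following hold with high probability. If $\la\ge1+\nu$, then
\begin{align}
|\langle\hat v_1,v\rangle|&=\left(1+\OO\left(\frac{n^\delta}{n^{1/2}(\la-1)^{3/2}}\right)\right)\sqrt{\frac{\la^4-1}{\la^4+\la^2/\phi}},\label{e:strongv}\\
|\langle\hat u_1,u\rangle|&=\left(1+\OO\left(\frac{n^\delta}{n^{1/2}(\la-1)^{3/2}}\right)\right)\sqrt{\frac{\la^4-1}{\la^2(\la^2+\phi)}}.\label{e:strongu}
\end{align}
If $\la\le1+\nu$, then
\begin{align}\label{e:weakv}
\max\{|\langle\hat v_1,v\rangle|,|\langle\hat u_1,u\rangle|\}\le n^{2\fc}\min\left\{n^{-1/6},\frac1{\sqrt n\,|\la-1|}\right\}.
\end{align}
\end{theorem}

These are Theorems 2.3 and 2.4 of \cite{BHH}; we refer throughout to the arXiv version. There are small gains: \eqref{e:weak} is two-sided, and \eqref{e:weakv} has $n^{2\fc}$ in place of $n^{4\fc}$. There is also one correction. The error in \eqref{e:strong} is printed in \cite{BHH} as $n^\delta(\la-1)^{1/2}/(n^{1/2}\phi)$. When $\phi=n^{\oo(1)}$, this follows from \eqref{e:strong}. When $\phi$ grows like a power of $n$, the extra factor $1/\phi$ makes the statement false, as we now show.

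\begin{remark}[The rate $n^{-1/2}$ is optimal for every $\phi$]\label{r:opt}
Let $Z$ be Gaussian and $\la=2$. Put $h=1/(10\sqrt m)$ and $X'=(I+hvv^\top)X$. This multiplies $X^\top v\sim N(\beta u,I/n)$ by $1+h$, and leaves the independent part $(I-vv^\top)X$ unchanged. The relative entropy of the law of $X'$ with respect to that of $X$ is at most $mh^2+nh^2\beta^2/2\le3/100$. By Pinsker's inequality, their total variation distance is less than $1/4$.

By Theorems \ref{t:eig} and \ref{t:ev}, $\hat s_1\ge\phi$ and $\langle\hat v_1,v\rangle^2\ge1/2$ with high probability. In that case
\[
\|X'\|\ge\|X'\hat u_1\|\ge\hat s_1\sqrt{1+h}\ge\hat s_1+\frac1{30\sqrt n}.
\]
So for a deterministic interval $J$ shorter than $1/(30\sqrt n)$, the events $\{\|X\|\in J\}$ and $\{\|X'\|\in J\}$ overlap with probability $\oo(1)$. Their probabilities differ by at most $1/4$. Hence $\bP(\hat s_1\in J)\le5/8+\oo(1)$.
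\end{remark}

\section{Tensor PCA}\label{s:TPCA}

Consider \eqref{e:tensor} with $k$ fixed, and suppose the entries of $\mathbf W$ are independent and satisfy the moment conditions of Assumption \ref{a:Z}. Choose a set $\mathbb I$ of $q$ axes, with $1\le q\le k/2$. Let $\mathsf{Mat}_{\mathbb I}(\mathbf X)$ be the $n^q\times n^{k-q}$ matrix whose rows are indexed by these axes and whose columns are indexed by the others. We recover the threshold of \cite[Theorem 3.2]{BHH}, which is the same for every unfolding.

\begin{theorem}\label{t:tensor}
Let $\beta=\la n^{(k-2)/4}$. Then Theorems \ref{t:eig} and \ref{t:ev} hold for $n^{-(q-1)/2}\mathsf{Mat}_{\mathbb I}(\mathbf X)$, with $n^q$ in place of $n$, and with $\phi=n^{(k-2q)/2}$, $v=\bigotimes_{i\in\mathbb I}v_i$ and $u=\bigotimes_{i\notin\mathbb I}v_i$.
\end{theorem}
\begin{proof}
The rescaled noise has entries of variance $n^{-q}$, and the rescaled signal has strength $\beta n^{-(q-1)/2}=\la\sqrt\phi$.
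\end{proof}

In particular, for $k\ge3$ and fixed $\la$, unfolding along the $i$-th axis gives an estimator whose overlap with $v_i$ tends to $\sqrt{1-\la^{-4}}$ if $\la>1$, and to $0$ if $\la\le1$.

\section{Low Rank Perturbations of Long Random Matrices}\label{s:proofs}

Sections \ref{s:long} and \ref{s:forms} concern the noise alone. Section \ref{s:master} derives the master equation, and Sections \ref{s:eig} and \ref{s:ev} deduce the two theorems from it. We use the parameters
\[
\omega=\frac{\min\{\fc,\delta\}}{10},\qquad \eps=n^{-2/3+\omega},\qquad \tau_0=n\eps^2=n^{-1/3+2\omega},\qquad a=\frac1\phi,\qquad\sigma=\frac an.
\]
Note that $\eps=\oo(\tau_0^2)$, $\tau_0=\oo(\nu)$, $a\sigma=1/m$ and $m\sigma^2=1/n$. Let $\xi_1,\dots,\xi_m$ be the columns of $Z/\sqrt\phi$, so that $\bE\xi_j\xi_j^\top=\sigma I$. Put
\[
M_t=\sum_{j\le t}\xi_j\xi_j^\top,\qquad M=M_m=ZZ^\top/\phi,
\]
and let $\mathcal F_t$ be generated by $\xi_1,\dots,\xi_t$.

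\subsection{Long Random Matrices}\label{s:long}

We begin with two standard facts.

\begin{lemma}\label{l:conc}
Let the symmetric matrix $W_t$ and the vector $y_t$ be $\mathcal F_t$-measurable, and put $N_t(W_t)=\xi_{t+1}^\top W_t\xi_{t+1}-\sigma\Tr W_t$. Then $N_t(W_t)\prec\sigma\|W_t\|_\rF$ and $\xi_{t+1}^\top y_t\prec\sqrt\sigma\|y_t\|$. If $\|W_t\|_\rF\le\rho_t$, respectively $\|y_t\|\le\rho_t$, with $\rho_t$ deterministic, then
\[
\sum_{t<T}N_t(W_t)\prec\Big(\sigma^2\sum_{t<T}\rho_t^2\Big)^{1/2},\qquad\text{respectively}\qquad\sum_{t<T}\xi_{t+1}^\top y_t\prec\Big(\sigma\sum_{t<T}\rho_t^2\Big)^{1/2}.
\]
\end{lemma}
\begin{proof}
For deterministic $W$ and $p\ge2$, we have $\|N_t(W)\|_{L^p}\le C_p\sigma\|W\|_\rF$ by \cite[Lemma B.26]{BS}. Taking $W=yy^\top$ gives $\|\xi_{t+1}^\top y\|_{L^p}\le C_p\sqrt\sigma\|y\|$. Apply these bounds conditionally on $\mathcal F_t$. For martingale differences $d_t$, Burkholder's inequality \cite{Bur} gives $\|\sum d_t\|_{L^p}^2\le C_p\sum\|d_t\|_{L^p}^2$. Markov's inequality finishes the proof.
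\end{proof}

\begin{lemma}\label{l:low}
With high probability, $\la_{\min}(M)\ge\phi-1-\log n$.
\end{lemma}
\begin{proof}
Let $X_j$ be independent $n\times n$ matrices with $0\preceq X_j\preceq KI$, and let $\mu=\la_{\min}(\sum\bE X_j)$. The matrix Chernoff bound \cite[Remark 5.3]{Tro} states that $\bP(\la_{\min}(\sum X_j)\le\mu-L)\le ne^{-L^2/(2K\mu)}$ for $L>0$. Take $X_j=\xi_j\xi_j^\top\mathbf 1(\|\xi_j\|^2\le2a)$, $K=2a$ and $L=\log n$. Then $M\succeq\sum X_j$. By Lemma \ref{l:conc}, $\|\xi_j\|^2\le2a$ with high probability, so $\phi-1\le\mu\le\phi$. The failure probability is at most $ne^{-(\log n)^2/4}$.
\end{proof}

For $\theta>0$, define the \emph{barrier} $x_t(\theta)$ as the unique number larger than $\la_{\max}(M_t)$ such that
\[
\frac1n\Tr G_t(\theta)=\frac1{\theta+a},\qquad\text{where } G_t(\theta)=(x_t(\theta)-M_t)^{-1}.
\]
It is nondecreasing in both $t$ and $\theta$. We will compare it with
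\[
\bar x_t(\theta)=a+t\sigma+\theta+\frac t{m\theta}\qquad\text{on}\qquad\Theta_t=[\theta_t,3m-t],\qquad\theta_t=\frac{1+t/m}2+\tau_0.
\]
Put $\bar q=a/(\theta+a)\le2/3$. Then
\begin{align}\label{e:drift}
\bar x_0=x_0,\qquad\bar x_{t+1}-\bar x_t=\frac\sigma{1-\bar q}.
\end{align}
Let $\tau_t=\tau_t(\theta)=\bar x_t'(\theta)=1-t/(m\theta^2)$. We have $\theta_t\ge\sqrt{t/m}+\tau_0$. So on $\Theta_t$ we have $\tau_0/2\le\tau_t\le1$, $0\le\bar x_t''\le16$ and
\begin{align}\label{e:inner}
\bar x_t(\theta)-\bar x_t(\theta_t)=(\theta-\theta_t)\Big(1-\frac t{m\theta\theta_t}\Big)\ge(\theta-\theta_t)\Big(1-\frac{\sqrt{t/m}}\theta\Big)\ge\frac{(\theta-\theta_t)\tau_t}2.
\end{align}
The step $r=3\eps/\tau_t$ satisfies $r=\oo(\tau_0)$ and $r^2=\oo(\eps)$. Hence
\begin{align}\label{e:outer}
\bar x_t(\theta\pm r)=\bar x_t(\theta)\pm3\eps+\oo(\eps).
\end{align}

\begin{proposition}\label{p:barrier}
Let $\Omega_t$ be the event that $|x_j(\theta)-\bar x_j(\theta)|\le\eps$ for all $j\le t$ and $\theta\in\Theta_j$. Then $\Omega_m$ holds with high probability. On $\Omega_m$, we have $\la_{\max}(M)\le\phi+a+2+2\tau_0^2$.
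\end{proposition}
\begin{proof}
The last claim follows from $\la_{\max}(M)<x_m(1+\tau_0)$. The event $\Omega_0$ always holds, so it suffices to show that $\bP(\Omega_{T-1}\setminus\Omega_T)\le n^{-L}$ for every fixed $L$, uniformly in $T$. Fix $T$ and $\theta\in\Theta_T$. For $t<T$ we work on $\Omega_t$, and write $G=G_t(\theta)$ and $\tau=\tau_t(\theta)$.

\smallskip
\emph{Step 1: the distance to the spectrum.} We claim that
\begin{align}\label{e:gap}
\|G\|\lesssim\min\left\{\frac1\eps,\frac m{\tau_0(T-t)}\right\},\qquad\frac{\|G\|^2}{\|G\|_\rF^2}\lesssim\frac m{n\eps(T-t)}.
\end{align}
Let $\gamma=1/\|G\|=x_t(\theta)-\la_{\max}(M_t)$. First compare with the outer barrier at $\theta+r\in\Theta_t$. By \eqref{e:outer}, $d=x_t(\theta+r)-x_t(\theta)\asymp\eps$. With $G'=G_t(\theta+r)$, the resolvent identity gives
\[
\Tr GG'=\frac{\Tr G-\Tr G'}d\asymp\frac{nr}{\theta^2\eps}\asymp\frac n{\theta^2\tau}.
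\]
This has two consequences. One is $\|G\|_\rF^2\gtrsim n/(\theta^2\tau)$. The other comes from keeping only the top eigenvalue in the trace:
\[
\frac1{\gamma(\gamma+d)}\lesssim\frac n{\tau_0}=\frac1{\eps^2},\qquad\text{so}\qquad\gamma\gtrsim\eps.
\]
Next compare with the inner barrier $x_t(\theta_t)>\la_{\max}(M_t)$. By \eqref{e:inner}, $\gamma+2\eps\ge(\theta-\theta_t)\tau/2$, and so $\gamma\gtrsim(\theta-\theta_t)\tau$. We have $\theta-\theta_t\ge(T-t)/(2m)$. If $\theta\ge3$, we also have $\theta-\theta_t\ge\theta/2$ and $\tau\asymp1$. In all cases,
\[
\gamma\gtrsim\theta\eps\qquad\text{and}\qquad\gamma\gtrsim\theta\tau(T-t)/m.
\]
This gives the first bound in \eqref{e:gap}. The second follows by multiplying the two inequalities and using the lower bound on $\|G\|_\rF^2$.

\smallskip
\emph{Step 2: adding one column.} Write $\xi=\xi_{t+1}$, $q=\xi^\top G\xi$ and $p=\xi^\top G^2\xi/\Tr G^2$. Their conditional means are $\bar q$ and $\sigma$. Note that $\sigma\|G\|_\rF^2\le\|G\|\,\sigma\Tr G\le\|G\|$, and that $\sigma\|G\|\lesssim n^{-1/3}$ by \eqref{e:gap}. Lemma \ref{l:conc} gives
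\begin{align}\label{e:pq}
q-\bar q\prec\sigma\|G\|_\rF\le\sqrt{\sigma\|G\|},\qquad p-\sigma\prec\sigma\|G\|/\|G\|_\rF\le\sigma.
\end{align}
In particular, $q\le3/4$ with high probability.

Let $\Delta=x_{t+1}(\theta)-x_t(\theta)\ge0$ and $\tilde G=(G^{-1}+\Delta)^{-1}$. Since $\Tr G_{t+1}(\theta)=\Tr G$, the Sherman--Morrison formula gives
\[
\Delta\Tr G\tilde G=\Tr G-\Tr\tilde G=\frac{\xi^\top\tilde G^2\xi}{1-\xi^\top\tilde G\xi}.
\]
Put $\eta=\Delta\|G\|$. The matrices $G$ and $\tilde G$ commute, and $G/(1+\eta)\preceq\tilde G\preceq G$. Therefore
\[
\frac p{(1+\eta)(1+\eta-q)}\le\Delta\le\frac{p(1+\eta)}{1-q}.
\]
The upper bound gives $\eta\le4p\|G\|(1+\eta)$, and so $\eta\prec\sigma\|G\|$. Thus $\Delta=p/(1-q)+\OO_\prec(\sigma^2\|G\|)$. Now linearize $p/(1-q)$ at $(\sigma,\bar q)$. The remainder is $\OO(|p-\sigma||q-\bar q|+\sigma|q-\bar q|^2)$, which is $\OO_\prec(\sigma^2\|G\|)$ by \eqref{e:pq}. We obtain
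\begin{align}\label{e:step}
\Delta=\frac\sigma{1-\bar q}+N_t(W_t)+\OO_\prec(\sigma^2\|G\|),\qquad W_t=\frac{G^2}{(1-\bar q)\Tr G^2}+\frac{\sigma G}{(1-\bar q)^2},
\end{align}
and $\|W_t\|_\rF\lesssim\|G\|/\|G\|_\rF$.

\smallskip
\emph{Step 3: summation.} Sum \eqref{e:step} over $t<T$, using \eqref{e:drift} and \eqref{e:gap}. Apply Lemma \ref{l:conc} to the $\mathcal F_t$-measurable matrices $W_t\mathbf 1_{\Omega_t}$. On $\Omega_{T-1}$ this gives
\[
x_T(\theta)-\bar x_T(\theta)\prec\Big(\sum_{j=1}^T\frac{\sigma^2m}{n\eps j}\Big)^{1/2}+\sum_{j=1}^T\frac{\sigma^2m}{\tau_0j}\prec\frac1{n\sqrt\eps}+\frac1{n\tau_0}\le2n^{-3\omega/2}\eps.
\]
Take a union bound over a grid in $\Theta_T$ of mesh at most $1/n$, containing the endpoints. Since $x_T$ is monotone and $\bar x_T$ is $1$-Lipschitz, the bound $\eps$ follows on all of $\Theta_T$.
\end{proof}

\subsection{Quadratic Forms}\label{s:forms}

We now follow the resolvent along the deterministic trajectories,
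\[
R_t=R_t(\theta)=(\bar x_t(\theta)-M_t)^{-1},\qquad\theta\in I_t=[1+2\tau_0,2m-t].
\]
Put $\psi_t=(n\tau_t)^{-1/2}$. On $\Omega_t$, the matrix $R_t$ is positive definite and
\begin{align}\label{e:R}
\|R_t\|\lesssim\tau_t^{-2},\qquad\frac1n\Tr R_t=\frac1{\theta+a}+\OO(\psi_t).
\end{align}
To see the first bound, note that $\theta-\theta_t\ge(\theta-t/m)/2\ge\tau_t/4$. So \eqref{e:inner} gives $\bar x_t(\theta)-x_t(\theta_t)\ge\tau_t^2/8-\eps\gtrsim\tau_t^2$. For the second, \eqref{e:outer} gives $x_t(\theta-r)\le\bar x_t(\theta)\le x_t(\theta+r)$, and $r=3\sqrt{\tau_0/n}/\tau_t\lesssim\psi_t$.

\begin{proposition}\label{p:forms}
Let $w_0\in\bR^n$ and $b\in\bR^m$ be deterministic, with $\|w_0\|\le1$ and $a\|b\|^2\le1$. Put
\[
w_t=w_0+\sum_{j\le t}b_j\xi_j,\qquad Q_t(\theta)=w_t^\top R_t(\theta)w_t,\qquad\bar Q_t(\theta)=\frac{\|w_0\|^2}{\theta+a}+\frac a\theta\sum_{j\le t}b_j^2.
\]
With high probability, $|Q_t-\bar Q_t|\le n^\omega\psi_t$ for all $t\le m$ and $\theta\in I_t$.
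\end{proposition}
\begin{proof}
We induct as before, starting from $Q_0=\bar Q_0$. Let $\Omega'_t\in\mathcal F_t$ be the event that $\Omega_t$ holds and that the claimed bound holds up to time $t$. Fix $T$ and $\theta\in I_T$. For $t<T$ we work on $\Omega_t'$, and drop the index $t$ from $R,w,\tau,\psi$.

Let $R'=R_t(\theta+\tau)$, where $\theta+\tau\in I_t$, and let $d=\bar x_t(\theta+\tau)-\bar x_t(\theta)\asymp\tau^2$. By \eqref{e:R},
\[
R^2\preceq(1+d\|R\|)RR'=(d^{-1}+\|R\|)(R-R')\preceq C\tau^{-2}(R-R').
\]
Since $n^\omega\psi\lesssim\tau$, both $w^\top(R-R')w$ and $n^{-1}\Tr(R-R')$ are $\OO(\tau)$. Hence
\begin{align}\label{e:R2}
\|Rw\|^2\lesssim1/\tau,\qquad\sigma\|R\|\le\sigma\|R\|_\rF\lesssim\sigma\sqrt{n/\tau}=a\psi.
\end{align}

We first move the spectral parameter, and then add the column $\xi=\xi_{t+1}$. Let $\tilde R=(\bar x_{t+1}(\theta)-M_t)^{-1}$, $y=\tilde Rw$ and $q=\xi^\top\tilde R\xi$. By \eqref{e:drift}, $R-\tilde R=\sigma R\tilde R/(1-\bar q)$. Together with \eqref{e:R}, \eqref{e:R2} and Lemma \ref{l:conc}, this gives $\|y\|^2\lesssim1/\tau$ and
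\[
w^\top\tilde Rw=Q_t-\frac{\sigma\|y\|^2}{1-\bar q}+\OO\Big(\frac{a\psi\sigma}\tau\Big),\qquad q=\bar q+\OO_\prec(a\psi).
\]
The Sherman--Morrison formula $R_{t+1}=\tilde R+\tilde R\xi\xi^\top\tilde R/(1-q)$ gives the exact identity
\[
Q_{t+1}=w^\top\tilde Rw+\frac{(\xi^\top y+b_{t+1})^2}{1-q}-b_{t+1}^2.
\]
Replace $q$ by $\bar q$, using $(\xi^\top y)^2\prec\sigma/\tau$ and $1/(1-\bar q)=1+a/\theta$. The result is
\[
Q_{t+1}-Q_t=\frac a\theta b_{t+1}^2+\frac{N_t(yy^\top)+2b_{t+1}\xi^\top y}{1-\bar q}+\OO_\prec\Big(a\psi\Big(\frac\sigma\tau+b_{t+1}^2\Big)\Big).
\]
The first term on the right is $\bar Q_{t+1}-\bar Q_t$.

Now sum over $t<T$, and apply Lemma \ref{l:conc} with $y\mathbf 1_{\Omega_t'}$ in place of $y$. We have $\tau_t\gtrsim\tau_T+(T-t)/m$, so $\sum_{t<T}\tau_t^{-s}\lesssim m\tau_T^{1-s}$ for $s=3/2$ and $s=2$. On $\Omega'_{T-1}\cap\Omega_T$ we obtain
\[
Q_T-\bar Q_T\prec\Big(\frac{\sigma^2m}{\tau_T}\Big)^{1/2}+\Big(\frac{\sigma\|b\|^2}{\tau_T}\Big)^{1/2}+\frac{a\sigma m}{\sqrt{n\tau_T}}+a\|b\|^2\psi_T\le4\psi_T.
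\]
In the variable $\theta$, the function $Q_T$ is monotone and $\bar Q_T$ is $2$-Lipschitz. A union bound over a grid of mesh at most $1/n$ completes the induction.
\end{proof}

\subsection{Master Equation}\label{s:master}

From now on we use the variable $\zeta=1/\theta$, in the range $0<\zeta\le1-\nu/2$. We write
\[
\tau=1-\zeta,\qquad\Psi=\frac{n^{4\omega}}{\sqrt{n\tau}},\qquad x(\zeta)=\bar x_m(1/\zeta)=\phi+a+2+\frac{\tau^2}\zeta=\frac{(1+a\zeta)(1+\phi\zeta)}\zeta.
\]
In this range $\Psi/\tau\lesssim n^{-\fc}$, and $x'(\zeta)=1-\zeta^{-2}$. With $R=(x(\zeta)-M)^{-1}$ and $w=Zu$, define
\[
\cA=v^\top Rv,\qquad\cB=v^\top Rw,\qquad\cD=w^\top Rw.
\]
We restrict to the high probability event on which Lemma \ref{l:low} and Proposition \ref{p:barrier} hold, and on which Proposition \ref{p:forms} holds for $(w_0,b)=(v,0)$, $(0,\sqrt\phi u)$ and $(v,\sqrt\phi u)$. On this event $x(\zeta)>\la_{\max}(M)$. The rest of the proof is deterministic.

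The symbol $\cE$ denotes any function of $\zeta$ with $|\cE|+\tau|\cE'|\lesssim\Psi$, possibly a different one at each occurrence. The next lemma is the usual interpolation between a sharp bound on a function and a crude bound on its high derivatives.

\begin{lemma}\label{l:der}
We have $\cA=\zeta(1+\zeta\cE)/(1+a\zeta)$, $\cB=\zeta\cE$ and $\cD=\zeta(1+\cE)$.
\end{lemma}
\begin{proof}
Let $H=M-\phi-a$ and $P=1+\zeta^2-\zeta H$, so that $R=\zeta P^{-1}$. The three functions to be estimated are
\[
v^\top(a+H-\zeta)P^{-1}v,\qquad v^\top P^{-1}w,\qquad w^\top P^{-1}w-1.
\]
Let $e$ be one of them. Fix $\zeta_0$ in our range, and put $\tau=1-\zeta_0$ and $h=n^{-\omega}\tau$. On $[\zeta_0+h/2,\zeta_0+h]$ we have $\zeta\ge n^{-\omega}/2$ and $1/\zeta\in I_m$. So Proposition \ref{p:forms} and polarization give $|e|\lesssim n^{3\omega}(n\tau)^{-1/2}$ on this interval.

Each eigenvalue $\ell$ of $H$ lies in $[-2-\log n,2+2\tau_0^2]$. The corresponding eigenvalue of $P$ is $P_\ell(\zeta)=(1-\zeta)^2+\zeta(2-\ell)$. For complex $\zeta$ with $|\zeta-\zeta_0|\le\tau$, it satisfies
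\[
P_\ell(\zeta_0)\gtrsim\tau^2+\frac{|2-\ell|}{\log n},\qquad|P_\ell(\zeta)-P_\ell(\zeta_0)|\le|\zeta-\zeta_0|\,(3\tau+|2-\ell|).
\]
Thus $|P_\ell|\gtrsim\tau^2$ on the disc $|\zeta-\zeta_0|\le\tau/(\log n)^2$. There $e$ is holomorphic, and it is bounded by a fixed power of $n$ because $\|w\|\le\|Z\|\lesssim\phi$.

By Cauchy's estimates, the Taylor polynomial of $e$ at $\zeta_0$, of a large constant degree, is within $1/n$ of $e$ on $[\zeta_0+h/2,\zeta_0+h]$. All norms on polynomials of this degree in $(\zeta-\zeta_0)/h$ are equivalent. Hence $|e(\zeta_0)|+h|e'(\zeta_0)|\lesssim n^{3\omega}(n\tau)^{-1/2}$, which is the claim.
\end{proof}

Let $\mu_i=\hat s_i^2/\phi$ be the eigenvalues of $YY^\top$, where $Y=X/\sqrt\phi=Z/\sqrt\phi+\la vu^\top$. The master equation of \cite{BGN} takes the following form.

\begin{lemma}\label{l:master}
Let $F=(1-\la\sqrt a\cB)^2/\cA-\la^2(1+a\cD)$. Then $x=x(\zeta)$ is one of the $\mu_i$ if and only if $F(\zeta)=0$. Otherwise,
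\begin{align}\label{e:spec}
\sum_i\frac{\langle\hat v_i,v\rangle^2}{x-\mu_i}=\frac1F,\qquad1+\sum_i\frac{\mu_i\langle\hat u_i,u\rangle^2}{x-\mu_i}=\frac{1+a\cD}{\cA F}.
\end{align}
Moreover,
\begin{align}\label{e:F}
F=(1+a\zeta)(\zeta^{-1}-\la^2)+\cE+\la\sqrt a\,\cE+\la^2a\zeta\,\cE.
\end{align}
\end{lemma}
\begin{proof}
Define
\[
\mathcal L_\la=\begin{bmatrix}xI&-Y\\-Y^\top&I\end{bmatrix},\qquad V=\begin{bmatrix}v&0\\0&u\end{bmatrix},\qquad J=\begin{bmatrix}0&1\\1&0\end{bmatrix}.
\]
Then $\mathcal L_\la=\mathcal L_0-\la VJV^\top$. By block inversion, $\det\mathcal L_\la=\prod_i(x-\mu_i)$, the diagonal entries of $V^\top\mathcal L_\la^{-1}V$ are the left-hand sides of \eqref{e:spec}, and
\[
S:=V^\top\mathcal L_0^{-1}V=\begin{bmatrix}\cA&\sqrt a\cB\\\sqrt a\cB&1+a\cD\end{bmatrix}.
\]
We have $\det\mathcal L_\la/\det\mathcal L_0=\det(I-\la SJ)=\cA F$, and $\cA>0$. The resolvent identity gives $V^\top\mathcal L_\la^{-1}V=(I-\la SJ)^{-1}S$, whose diagonal entries are $\cA/(\cA F)$ and $(1+a\cD)/(\cA F)$. Finally, Lemma \ref{l:der} gives $1/\cA=\zeta^{-1}+a+\cE$, $\cB/\cA=\cE$ and $\cB^2/\cA=\zeta\cE$. These imply \eqref{e:F}.
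\end{proof}

\subsection{Proof of Theorem \ref{t:eig}}\label{s:eig}

\begin{proof}[Proof of \eqref{e:strong}]
Let $\tau_*=1-\la^{-2}$ and $\Psi_*=n^{4\omega}(n\tau_*)^{-1/2}$. Then $\tau_*\ge\nu$ and $\tau_*\asymp(\la-1)/\la$. On the interval $|\zeta^{-1}-\la^2|\le\la^2\tau_*/4$, we have $\zeta\asymp\la^{-2}$ and $2\tau_*/3\le\tau\le4\tau_*/3$. There the error in \eqref{e:F} is $\OO((1+\la\sqrt a)\Psi_*)=\oo(\la^2\tau_*)$. So $F$ changes sign, and has a zero $\hat\zeta$ with
\begin{align}\label{e:zero}
|\hat\zeta^{-1}-\la^2|\lesssim(1+\la\sqrt a)\Psi_*.
\end{align}
Since $X-Z$ has rank one, $\mu_2\le\la_{\max}(M)$. Hence $x(\hat\zeta)=\mu_1$, and this eigenvalue is simple.

The main term in \eqref{e:strong} is $s_*=(\phi\,x(\la^{-2}))^{1/2}$, which is at least $\sqrt{\phi(\phi+\la^2)}$. The derivative of $x$ with respect to $\zeta^{-1}$ is $1-\zeta^2\asymp\tau_*$. Therefore
\[
|\hat s_1-s_*|\le\frac{\phi\,|x(\hat\zeta)-x(\la^{-2})|}{s_*}\lesssim\frac{\sqrt\phi+\la}{\sqrt{\phi+\la^2}}\,\tau_*\Psi_*\lesssim n^{4\omega}\sqrt{\frac{\tau_*}n}.\qedhere
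\]
\end{proof}

\begin{proof}[Proof of \eqref{e:weak}]
Write $x_\tau=x(1-\tau)$. For $\tau\ge6\nu$ we have $1-\la^2\zeta=\tau+\zeta(1-\la^2)\ge\tau/2$, and \eqref{e:F} gives
\[
\zeta F=(1+a\zeta)(1-\la^2\zeta)+\OO(\Psi)>0.
\]
Thus $\mu_1<x_{6\nu}$. For $6\nu\le\tau\le1/2$, we get more precisely
\[
F\asymp\tau+|1-\la|,\qquad-F'\asymp1,\qquad-x'\asymp\tau.
\]
Differentiating the first identity in \eqref{e:spec}, we find
\begin{align}\label{e:Phi}
\Phi(\tau):=\sum_i\frac{\langle\hat v_i,v\rangle^2}{(x_\tau-\mu_i)^2}=\frac{F'}{x'F^2}\asymp\frac1{\tau(\tau+|1-\la|)^2}.
\end{align}

Take $\tau=6\nu$. By \eqref{e:Phi}, there is a large constant $K$ such that $\Phi(\tau)>4\Phi(K\tau)$. If we had $x_\tau-\mu_1\ge x_{K\tau}-x_\tau$, then $x_{K\tau}-\mu_i\le2(x_\tau-\mu_i)$ for all $i$, which would give $\Phi(\tau)\le4\Phi(K\tau)$. Consequently,
\begin{align}\label{e:stick}
0<x_{6\nu}-\mu_1\le x_{6K\nu}-x_{6\nu}\lesssim\nu^2.
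\end{align}
Since $\phi x_{6\nu}=(\phi+1)^2+\OO(\phi\nu^2)$, we conclude that $|\hat s_1-(\phi+1)|\lesssim\nu^2=n^{-2/3+2\fc}$.
\end{proof}

\subsection{Proof of Theorem \ref{t:ev}}\label{s:ev}

\begin{proof}[Proof of \eqref{e:strongv} and \eqref{e:strongu}]
We keep the notation from the proof of \eqref{e:strong}, and put
\[
\eta=\frac{\Psi_*}{\la^2\tau_*}\lesssim\frac{n^{4\omega}}{n^{1/2}(\la-1)^{3/2}}.
\]
Note that $\eta=\oo(1)$. By \eqref{e:zero}, $|\hat\zeta-\la^{-2}|\lesssim\la^{-4}(1+\la\sqrt a)\Psi_*\lesssim\tau_*\eta$. By \eqref{e:F},
\[
-F'(\hat\zeta)=\hat\zeta^{-2}+a\la^2+\OO(\la^2\Psi_*/\tau_*).
\]
Multiply the first identity in \eqref{e:spec} by $x-\mu_1$ and let $\zeta\to\hat\zeta$. This gives
\[
\langle\hat v_1,v\rangle^2=\frac{x'(\hat\zeta)}{F'(\hat\zeta)}=\frac{1-\hat\zeta^2}{1+a\la^2\hat\zeta^2+\OO(\eta)}=(1+\OO(\eta))\frac{1-\la^{-4}}{1+a\la^{-2}},
\]
which is \eqref{e:strongv}. The second identity, Lemma \ref{l:der} and the product formula for $x$ give
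\[
\frac{\langle\hat u_1,u\rangle^2}{\langle\hat v_1,v\rangle^2}=\frac{1+a\cD}{x\cA}\bigg|_{\zeta=\hat\zeta}=(1+\OO(\eta))\frac{1+a\hat\zeta}{1+\phi\hat\zeta}.
\]
We may replace $\hat\zeta$ by $\la^{-2}$ in the last fraction, because
\[
\frac{\phi|\hat\zeta-\la^{-2}|}{1+\phi\la^{-2}}\lesssim\frac{\Psi_*}{\la^2}\cdot\frac{\phi+\la\sqrt\phi}{\phi+\la^2}\lesssim\eta.
\]
Thus $\langle\hat u_1,u\rangle^2=(1+\OO(\eta))(1-\la^{-4})/(1+\phi\la^{-2})$, which is \eqref{e:strongu}.
\end{proof}

\begin{proof}[Proof of \eqref{e:weakv}]
Take $\tau=6\nu$. By Lemma \ref{l:der}, the factor $(1+a\cD)/\cA$ and its derivative are bounded at $\zeta=1-\tau$. Also $F\lesssim1$. Differentiating the second identity in \eqref{e:spec} therefore gives
\[
\sum_i\frac{\mu_i\langle\hat u_i,u\rangle^2}{(x_\tau-\mu_i)^2}\lesssim\frac1{\tau(\tau+|1-\la|)^2}.
\]
Keep only the term $i=1$, both here and in \eqref{e:Phi}. By \eqref{e:stick}, $\mu_1\ge1$ and $x_\tau-\mu_1\lesssim\nu^2$. Hence
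\[
\langle\hat v_1,v\rangle^2+\langle\hat u_1,u\rangle^2\lesssim\frac{\nu^3}{(\nu+|1-\la|)^2}\le n^{3\fc}\min\left\{n^{-1/3},\frac1{n(1-\la)^2}\right\}.\qedhere
\]
\end{proof}

\end{document}
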